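\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\fB}{\mathsf{B}}
\newcommand{\fC}{\mathsf{C}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{All random trees with the splitting property,\\ and their cut-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A family of random rooted trees, one of each size, has the splitting property if the deletion of a uniform edge leaves two trees which, given their sizes, are independent members of the same family. Much of the exact theory of the random destruction of trees rests on this property, whose classical examples are the uniform recursive trees and Panholzer's very simple trees. We determine all the families that have it, with no further assumption. They form one class with two parameters, which contains both classical examples, and two classes with one parameter. We then find the scaling limits of their cut-trees. The typical height is always of order $1$, $\ln n$ or $n^{1/K}$ for an integer $K$. The rescaled cut-tree converges to an interval in the first two cases, and to a self-similar fragmentation tree depending only on $K$ when $K\geq2$. The classification relies on a Lie algebra obtained by exchanging two cuts, and on a functional equation for a measure on $[0,1]$.
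\end{abstract}

\section{Introduction and main results}

\subsection{General introduction}

Let $T_n$ be a random rooted tree with $n$ vertices, and delete its edges one at a time in a uniform random order. The cut-tree $\Cut(T_n)$ records the history of this destruction. Its vertices are the connected components that appear, its root is the whole tree, and the children of a component are the two pieces into which it is broken. Its leaves are thus the vertices of $T_n$, and the height of a leaf is the number of cuts needed to isolate that vertex.

The subject began with the work of Meir and Moon on Cayley trees \cite{MM1} and uniform recursive trees \cite{MM2}. These trees have very different shapes, but they share one feature. Delete a uniform edge of $T_n$. Let $T_n'$ be the component of the root, and let $T_n''$ be the other component, rooted at the endpoint of the deleted edge. We consider trees up to root-preserving isomorphism, and write $|\bt|$ for the number of vertices of $\bt$. The family $(T_n)_{n\geq1}$ has the \emph{splitting property} if, conditionally on any event $\{|T_n'|=a\}$ of positive probability, $T_n'$ and $T_n''$ are independent and distributed as $T_a$ and $T_{n-a}$.

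This property turns questions about the destruction into recursions on the size. Panholzer \cite{Pan} found the simply generated trees that have it, and called them very simple; see also Fill, Kapur and Panholzer \cite{FKP}. It underlies the coupling of Iksanov and M\"ohle \cite{IM}, and Bertoin's theorems that the rescaled cut-tree converges to the Brownian tree for Cayley trees \cite{B1} and to an interval for recursive trees \cite{B2}. Bertoin and Miermont \cite{BM} and Berzunza \cite{Ber} extended these two limits to Galton--Watson trees and to star-shaped trees of small height. They needed other methods, because the splitting property fails in general in those classes.

This raises two questions. Which random trees have the splitting property, and which limits can their cut-trees have? The purpose of this work is to answer both. We first set up the notation needed to state the answers in Section \ref{main}.

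\subsection{Weighted trees and limits of cut-trees}\label{back}

For rooted trees $\bs,\bt$ and a vertex $v$ of $\bs$, let $\bs\circ_v\bt$ be the tree obtained by making the root of $\bt$ a new child of $v$. Given an array $c=(c(a,b))_{a,b\geq1}$, consider the following equations for a real function $w$ on finite rooted trees:
\begin{equation}\label{graft}
w(\bullet)=1,\qquad \sum_{v\in\bs}w(\bs\circ_v\bt)=c(|\bs|,|\bt|)\,w(\bs)\,w(\bt).
\end{equation}
They have at most one solution. Indeed, isolating the term where $v$ is the root determines $w$ by induction on the size, and then on the degree of the root. We call $c$ \emph{admissible} if a solution exists, is nonnegative, and is positive on at least one tree of each size. The last requirement follows from the others when $c(a,1)>0$ for all $a$. The family \emph{generated} by an admissible array is obtained by choosing a rooted tree on $[n]=\{1,\dots,n\}$ with probability proportional to $w$, and forgetting the labels.

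We equip $\Cut(T_n)$ with its root, its graph distance and the uniform measure on its leaves, and $x\,\Cut(T_n)$ denotes this space with distances multiplied by $x$. We shall use two known criteria. We refer to the papers cited for the definitions of the topologies and of fragmentation trees.

The first is the binary case of a theorem of Haas and Miermont \cite[Theorem 5]{HM}. Build a tree with $n$ leaves by splitting each block of size $j\geq2$, independently, into blocks of sizes $b$ and $j-b$ with probability $q_j(b)$. Let $\alpha,\kappa>0$, and let $\varphi>0$ satisfy $\int_0^1x(1-x)\varphi(x)\dd x<\infty$. Suppose that
\begin{equation}\label{HM}
\frac{n^{\kappa}}{\alpha}\sum_{b=1}^{n-1}q_n(b)F(b/n)\longrightarrow\int_0^1F(x)\varphi(x)\,\dd x
\end{equation}
whenever $F$ is the product of $\min(x,1-x)$ and a continuous function on $[0,1]$. Then the tree rescaled by $\alpha n^{-\kappa}$ converges in distribution, in the Gromov--Hausdorff--Prokhorov sense. The limit is the fragmentation tree with index $-\kappa$ whose dislocation measure splits a unit mass into $x$ and $1-x$ at rate $\varphi(x)\dd x$.

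The second is a special case of Berzunza's theorem \cite[Theorem 1]{Ber}. Let $d_n$ be the graph distance of $T_n$, let $u,v$ be independent uniform vertices, and let $D_n$ be the height of $u$. Suppose that $\ell(n)\to\infty$, that $\ell(n)=o(\sqrt n)$, and that
\begin{equation}\label{H}
\frac{(D_n,d_n(u,v))}{\ell(n)}\to(1,2)\ \text{ in probability},\qquad
\E\left[\frac{\ell(n)}{d_n(u,v)}\mathbf 1_{\{u\neq v\}}\right]\to\frac12 .
\end{equation}
Then $n^{-1}\ell(n)\Cut(T_n)$ converges in the pointed Gromov--Prokhorov sense to $I_1$, the interval $[0,1]$ pointed at $0$ and equipped with Lebesgue measure.

\subsection{Main results}\label{main}

We write $\N=\{1,2,\dots\}$ and $1/\infty=0$.

\begin{theorem}\label{T1}
A family of random rooted trees has the splitting property if and only if it is generated by one of the following arrays:
\begin{align*}
\fA(k,g):\quad &c(a,b)=\frac1k+\frac a{b+g}, && k\in\N\cup\{\infty\},\quad g\in(-1,0]\cup\{1,\tfrac12,\tfrac13,\dots\};\\
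\fB(g):\quad &c(a,b)=\frac{a+2b}{b(b^2+g)}, && g\in(-1,0];\\
\fC(p):\quad &c(a,b)=p+(1-p)\,a\,\mathbf 1_{\{b=1\}}, && p\in[0,1].
\end{align*}
All these arrays are admissible, and they generate pairwise distinct families.
\end{theorem}

The weights are computed in Proposition \ref{weights}. The very simple trees are the families $\fA(1,g)$, and the uniform recursive tree is $\fA(\infty,1)$. The families $\fC(p)$ are caterpillars, running from the star $\fC(0)$ to the path $\fC(1)$. Section \ref{exa} has further examples.

For $k\in\N$, put
\[
\kappa=\frac k{k+1},\qquad \varphi_k(x)=\left(\frac1k+\frac{1-x}x\right)\big(x(1-x)\big)^{-\kappa},
\]
and let $\mathcal C_k$ be the fragmentation tree with index $-\kappa$ and splitting rate $\varphi_k(x)\dd x$. The tree $\mathcal C_1$ is a multiple of the Brownian tree.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] For $\fA(k,g)$ with $k<\infty$, the ratio $\E[D_n]/n^{1/(k+1)}$ has a limit in $(0,\infty)$. There is a constant $\alpha=\alpha(k,g)>0$ such that
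\[
\alpha\,n^{-k/(k+1)}\,\Cut(T_n)\Rightarrow\mathcal C_k
\]
in the Gromov--Hausdorff--Prokhorov sense.
\item[(ii)] Let $\ell(n)=\ln n$ for $\fA(\infty,g)$, and $\ell(n)=\frac12\ln n$ for $\fB(g)$. Then $D_n/\ell(n)\to1$ in $L^2$, and
\[
\frac{\ell(n)}n\,\Cut(T_n)\Rightarrow I_1
\]
in the Gromov--Prokhorov sense. The same holds for $\fC(0)$ with $\ell(n)=1$.
\item[(iii)] For $\fC(p)$ with $p>0$, we have $\E[D_n]\sim pn/2$, and no rescaling of $\Cut(T_n)$ has a Gromov--Prokhorov limit other than a point.
\end{enumerate}
\end{theorem}

Thus the splitting property forces the typical height to be of order
\[
1,\qquad \ln n,\qquad \dots,\quad n^{1/4},\quad n^{1/3},\quad n^{1/2}\qquad\text{or}\qquad n,
\]
and only the very simple trees have height of order $\sqrt n$. It is suggested in \cite{Ber} that the order $\sqrt n$ is critical for the randomness of the limit. Among splitting families, $\sqrt n$ is the largest order below $n$, but the limit is random for every exponent $1/K$ with $K\geq2$. It is an interval exactly when the typical height is $O(\ln n)$.

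The algebra behind \eqref{graft} has been studied for other reasons. Grafting makes rooted trees into the free pre-Lie algebra, by Chapoton and Livernet \cite{CL}. Foissy \cite{Foi}, and Dugan, Foissy and Yeats \cite{DFY}, used the relation \eqref{comm} below to study subalgebras of the Connes--Kreimer Hopf algebra. They obtained classifications under additional hypotheses, such as a Dyson--Schwinger equation or the polynomial dependence of $c(a,b)$ on $a$. Related structures on the Witt algebra were classified by Kong, Chen and Bai \cite{KCB} and by Millionschikov \cite{Mil2}. We therefore do not claim that our arrays are new as formal solutions of \eqref{comm}. The content of Theorem \ref{T1} is that positivity alone forces these forms, together with the exact set of parameters for which the weights are nonnegative.

Our approach is the following. Two cuts can be made in either order, and this attaches a graded Lie algebra to the family. Positivity places this algebra within the scope of a theorem of Fialowski \cite{Fia}. It also shows that the array is given by the moments of a measure on $[0,1]$, as in Pitman's description of coalescents with multiple collisions \cite{Pit}. The commutation relations become a functional equation for this measure, which we solve.

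Section \ref{sec2} constructs the weights and determines when they are nonnegative. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{sec3} and \ref{sec4}. Examples and applications follow in Sections \ref{exa} and \ref{app}. Section \ref{last} proves the estimate on partition functions used for Theorem \ref{T2}.

\section{Weights and generating functions}\label{sec2}

For a family $(T_n)$, let
\[
\lambda(a,b)=(a+b-1)\,\PP(|T'_{a+b}|=a).
\]
This is the mean number of edges of $T_{a+b}$ whose deletion separates $b$ vertices from the root. We call two arrays \emph{equivalent} if $\tilde c(a,b)=c(a,b)G_{a+b}/(G_aG_b)$ for some positive sequence $(G_n)$. In particular, proportional arrays are equivalent. If $w$ solves \eqref{graft} for $c$, then $G_{|\bt|}G_1^{-|\bt|}w(\bt)$ solves it for $\tilde c$. Equivalence therefore preserves admissibility and the family generated.

\begin{lemma}\label{basic}
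A family with the splitting property is generated by its array $\lambda$. Conversely, the family generated by an admissible array $c$ has the splitting property, and
\begin{equation}\label{lam}
\lambda(a,b)=c(a,b)\frac{Z_aZ_b}{Z_{a+b}},\qquad\text{where}\quad Z_1=1,\quad (n-1)Z_n=\sum_{a+b=n}c(a,b)Z_aZ_b .
\end{equation}
\end{lemma}

\begin{proof}
Label the vertices of $T_n$ by $[n]$ uniformly at random. For a rooted tree $\bt$ on $[n]$, put $\bar w(\bt)=n!\,\PP(T_n=\bt)$, which depends only on the shape of $\bt$. Let $\bs,\bt$ be rooted trees on complementary subsets of $[n]$, of sizes $a$ and $b$. Then
\begin{equation}\label{joint}
\PP(T_n'=\bs,\,T_n''=\bt)=\frac1{(n-1)\,n!}\sum_{v\in\bs}\bar w(\bs\circ_v\bt).
\end{equation}
The splitting property says that this equals $\frac{\lambda(a,b)}{n-1}\binom na^{-1}\frac{\bar w(\bs)}{a!}\frac{\bar w(\bt)}{b!}$, which is \eqref{graft} with $c=\lambda$.

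Conversely, let $c$ be admissible, and let $n!\,Z_n$ be the sum of $w$ over the rooted trees on $[n]$. Then $\bar w(\bt)=w(\bt)/Z_{|\bt|}$ solves \eqref{graft} for the array $c(a,b)Z_aZ_b/Z_{a+b}$. So \eqref{joint} has the required product form, and summing over $\bs$ and $\bt$ identifies this array with $\lambda$. The recursion expresses that $\sum_{a+b=n}\lambda(a,b)=n-1$.
\end{proof}

We now solve \eqref{graft} for the arrays of Theorem \ref{T1}. For the moment we allow all real $k\in(0,\infty]$ and all $g>-1$. We work with formal power series in variables $z_1,z_2,\dots$, where $z_b$ has degree $b$. Put
\[
z=\sum_bz_b,\qquad \partial_b=\frac{\partial}{\partial z_b},\qquad \theta=\sum_bbz_b\partial_b,
\]
so that $\theta$ multiplies a monomial by its degree. Write $e_k(z)=(1+z/k)^k$ and $e_\infty(z)=e^z$. Define a series $M$ by
\begin{align}
\fA(k,g):\quad &M=(1+z/k)\,e^L, && (1+\theta L)\,e^{gL}=e_k(z);\label{MA}\\
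\fB(g):\quad &M=e^{2H+L}, && \theta^2H-\tfrac12(\theta H)^2+\tfrac g2(e^{2H}-1)=z,\quad 1+\theta L=e^H;\label{MB}\\
\fC(p):\quad &M=\frac{1+pz}{1-(1-p)z_1}.\label{MC}
\end{align}
Here $L$ and $H$ have no constant term. They are determined degree by degree, since $g>-1$. Finally, let $m(b_1,\dots,b_r)=\partial_{b_1}\cdots\partial_{b_r}M(0)$, which is $1$ when $r=0$.

\begin{proposition}\label{weights}
In each of the three cases, \eqref{graft} is solved by
\[
w(\bt)=\prod_{v\in\bt}m(\text{sizes of the subtrees rooted at the children of }v).
\]
\end{proposition}

\begin{proof}
Suppose that the subtrees at the children of the root of $\bs$ have sizes $b_1,\dots,b_r$, and that $|\bt|=b$. By induction on $|\bs|$, equation \eqref{graft} follows from
\[
m(b_1,\dots,b_r,b)+\sum_ic(b_i,b)\,m(b_1,\dots,b_i+b,\dots,b_r)=c\Big(1+\sum_ib_i,\,b\Big)\,m(b_1,\dots,b_r).
\]
Fix $b$, and consider the derivation $D=\partial_b+\sum_ac(a,b)z_a\partial_{a+b}$. These identities amount to
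\begin{equation}\label{DM}
DM=c(1+\theta,b)\,M,
\end{equation}
where we recall that $c$ is affine in its first argument. As $D$ lowers degrees by $b$, we have $D\theta=(\theta+b)D$. Hence, for any constant $f$, the derivation $\nabla=fD-\theta$ satisfies
\[
\nabla\theta=(\theta+b)\nabla+b\theta .
\]

In case $\fA$ take $f=b+g$, so that $\nabla z=(b+g)(1+z/k)$. Applying $\nabla$ to the logarithm of the equation for $L$ gives
\[
\frac{(\theta+b)\nabla L+b\,\theta L}{1+\theta L}+g\nabla L=b+g.
\]
This linear equation is solved by $\nabla L=1$. It has no other solution, since the lowest term of a difference of two solutions, of degree $j$ say, is multiplied by $j+b+g>0$. Therefore $\nabla M=(f/k+1)M$, which is \eqref{DM}.

In case $\fB$ take $f=b(b^2+g)$, so that $\nabla z=f+2bz$. Apply $\nabla$ to the equation for $H$, and use that equation again to eliminate $z$. For $y=\nabla H$ we get
\[
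(\theta+b)^2y-(\theta H)(\theta+b)y+ge^{2H}y=b^3-b^2\theta H+gbe^{2H}.
\]
As before, $y=b$ is the only solution. Applying $\nabla$ to $1+\theta L=e^H$ then gives $(\theta+b)\nabla L=b$, so $\nabla L=1$. Therefore $\nabla M=(2b+1)M$, which is \eqref{DM}.

In case $\fC$ put $q=1-p$. If $b\geq2$, then $Dz=1+pz$ and $Dz_1=0$, so $DM=pM$. If $b=1$, then $(D-q\theta)z=1+pz$ and $(D-q\theta)z_1=1-qz_1$, so $(D-q\theta)M=(p+q)M$. Both identities are \eqref{DM}.
\end{proof}

\begin{proposition}\label{positive}
Let $k\in(0,\infty]$, $g>-1$ and $p\in[0,1]$. The arrays $\fA(k,g)$, $\fB(g)$ and $\fC(p)$ are admissible exactly for the parameters listed in Theorem \ref{T1}.
\end{proposition}

\begin{proof}
Call a series \emph{positive} if all its coefficients are nonnegative. By Proposition \ref{weights}, the array is admissible if and only if $M$ is positive. For the necessity, attach to a root trees of positive weight and of sizes $b_1,\dots,b_r$.

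\emph{Sufficiency.} The series \eqref{MC} is positive. So is $e_k(z)$ for $k\in\N\cup\{\infty\}$. For $g\in(-1,0]$, rewrite the equations in \eqref{MA} and \eqref{MB} as
\begin{align*}
(\theta+g)L&=(e_k(z)-1)\,e^{|g|L}+(e^{|g|L}-1-|g|L),\\
(\theta^2+g)H&=z+\tfrac12(\theta H)^2+\tfrac{|g|}2(e^{2H}-1-2H).
\end{align*}
Induction on the degree shows that their solutions are positive, and hence so is $M$. For $g>0$ the equation in \eqref{MA} is linear in $Q=e^{gL}$:
\begin{equation}\label{Q}
(\theta+g)Q=g\,e_k(z),\qquad M=(1+z/k)\,Q^{1/g}.
\end{equation}
So $Q$ is positive, and $M$ is positive when $1/g\in\N$.

\emph{Necessity of the condition on $k$.} Let $k<\infty$. Set $z_b=kx$, and set the other variables to $0$. Then $\tilde L=bL$ solves $(1+x\tilde L')e^{g\tilde L/b}=(1+x)^k$. As $b\to\infty$, it converges coefficientwise to $\sum_{r\geq1}\binom krx^r/r$. Thus, for $r\geq2$,
\[
b\,[x^r]M\longrightarrow\frac1r\binom kr+\frac1{r-1}\binom k{r-1}=\binom k{r-1}\frac{(k+1)(r-1)+r}{r^2(r-1)} .
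\]
This is negative for some $r$ unless $k$ is an integer.

\emph{Necessity of the conditions on $g$.} Let $g>0$, and suppose that $M$ is positive. Set $z_1=x$, and set the other variables to $0$, so that $\theta=x\,\dd/\dd x$. We shall see in both cases that $M$ is analytic near $[0,\infty)$. By Pringsheim's theorem it is then entire, so every residue of $M'/M$ is a nonnegative integer.

In case $\fA$ we already know that $k\in\N\cup\{\infty\}$. By \eqref{Q},
\[
Q(x)=g\int_0^1s^{g-1}e_k(sx)\,\dd s,
\]
which is entire and strictly positive on $[0,\infty)$. It has a complex zero $x_0$. Indeed, for $k<\infty$ it is a nonconstant polynomial. For $k=\infty$ it has exponential type, and by \eqref{Q} it is not an exponential. When $k<\infty$ we have $Q(-k)>0$, so $x_0\neq-k$. In all cases $x_0Q'(x_0)=g\,e_k(x_0)\neq0$. The residue of $M'/M$ at $x_0$ is therefore $1/g$, and $1/g\in\N$.

In case $\fB$ let $\omega=\sqrt g$, and consider the entire functions
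\[
F_\pm(x)=\sum_{j\geq0}\frac{(-x/2)^j}{j!\,(1\pm i\omega)\cdots(j\pm i\omega)}.
\]
The functions $\psi_\pm=x^{\pm i\omega/2}F_\pm$ solve $\theta^2\psi=-(g/4+x/2)\psi$, and their Wronskian is $\psi_-\theta\psi_+-\psi_+\theta\psi_-=i\omega$. So $F_+$ and $F_-$ have no common zero. Being conjugate on the real line, they have no real zero. Put $H=-\ln(F_+F_-)$ and $y=\theta\ln\psi_+$. The Wronskian gives $y=-\frac12\theta H+\frac{i\omega}2e^H$. The Riccati equation $\theta y+y^2=-g/4-x/2$ then becomes the equation for $H$ in \eqref{MB}. Hence $M$ is analytic near $[0,\infty)$, and
\[
\frac{M'}M=-2\frac{(F_+F_-)'}{F_+F_-}+\frac1x\Big(\frac1{F_+F_-}-1\Big).
\]
The function $F_+$ has order $1/2$, so it has a zero $x_0$. There the Wronskian gives $x_0F_+'(x_0)F_-(x_0)=i\omega$. The residue of $M'/M$ at $x_0$ is thus $-2+1/(i\omega)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec3}

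Throughout this section $(T_n)$ has the splitting property, and paths are rooted at an endpoint. If a tree has positive probability, then so do the two pieces left by the deletion of any of its edges. A tree that is not a path can be reduced by successive deletions to a root with two children. Thus, if $T_3$ is almost surely a path, then so is every $T_n$, and the family is $\fC(1)$.

We exclude this case from now on. Then no $T_n$ with $n\geq3$ is almost surely a path, since otherwise the splitting property would make $T_3$ a path. Now $\lambda(b,1)$ is the mean number of childless vertices of $T_{b+1}$, while $\lambda(1,b)$ is the probability that its root has exactly one child. Consequently
\begin{equation}\label{strict}
\lambda(b,1)>1\geq\lambda(1,b)\qquad\text{for all }b\geq2 .
\end{equation}
There is a unique array $c$ equivalent to $\lambda$ with $c(a,1)=1$ for all $a$. We call it \emph{normalized}, and write $w$ for its solution of \eqref{graft}.

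Put $c(0,b)=1$. On a real vector space with basis $(v_a)_{a\geq0}$, define operators $S_b$, $b\geq1$, by $S_bv_a=c(a,b)v_{a+b}$. Let $Y_2=S_2$ and $Y_{b+1}=[S_1,Y_b]$, and write $Y_bv_a=y_b(a)v_{a+b}$.

\begin{lemma}\label{lie}
We have
\begin{equation}\label{comm}
[S_{b'},S_b]=\big(c(b,b')-c(b',b)\big)S_{b+b'},
\end{equation}
and $Y_b$ is a positive multiple of $S_b$. There is a probability measure $\rho$ on $[0,1]$ such that, for $a\geq0$ and $b\geq2$,
\begin{equation}\label{mom}
y_b(a)=\int s^a(1-s)^{b-2}\rho(\dd s),\qquad c(a,b)=\frac{y_b(a)}{y_b(0)}.
\end{equation}
\end{lemma}

\begin{proof}
Take trees $\bs,\bt,\bt'$ of positive weight and of sizes $a,b,b'$. Sum $w$ over all ways of attaching both $\bt$ and $\bt'$ to vertices of $\bs$. To do so, we may attach $\bt$ first, attach $\bt'$ anywhere, and subtract the terms in which $\bt'$ is attached to $\bt$. By \eqref{graft}, the sum is
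\[
\big(c(a,b)c(a+b,b')-c(b,b')c(a,b+b')\big)\,w(\bs)w(\bt)w(\bt').
\]
The first factor is therefore symmetric in $b$ and $b'$. This is \eqref{comm} applied to $v_a$ for $a\geq1$, and the case $a=0$ is trivial.

By \eqref{strict}, $c(b,1)>c(1,b)$ for $b\geq2$, so $Y_b$ is a positive multiple of $S_b$. Hence $y_{b+1}(a)=y_b(a)-y_b(a+1)\geq0$. The sequence $(y_2(a))_{a\geq0}$ is thus completely monotone, with $y_2(0)=1$, and Hausdorff's moment theorem gives \eqref{mom}.
\end{proof}

We now use the following theorem of Fialowski \cite{Fia}; see also \cite[Section 2]{Mil1}. Let $\mathfrak g=\bigoplus_{i\geq1}\mathfrak g_i$ be a graded Lie algebra in characteristic zero, with $\dim\mathfrak g_i=1$ for all $i$ and $[\mathfrak g_1,\mathfrak g_i]=\mathfrak g_{i+1}$ for $i\geq2$. Then $\mathfrak g$ has a basis $E_i\in\mathfrak g_i$ of one of three types. In the first, the only nonzero brackets are $[E_1,E_i]=E_{i+1}$ for $i\geq2$. In the second, one has in addition $[E_2,E_i]=E_{i+2}$ for $i\geq3$. In the third, which is the positive part of the Witt algebra, $[E_i,E_j]=(j-i)E_{i+j}$.

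By Lemma \ref{lie}, this applies to the span of the $S_b$. So either $S_3,S_4,\dots$ commute, or the algebra is of Witt type. We treat these two cases in turn, after a degenerate one.

\begin{lemma}\label{star}
If $\rho((0,1))=0$, then the family is $\fC(0)$.
\end{lemma}

\begin{proof}
Let $\tau=\rho(\{1\})$. For $a\geq1$, \eqref{mom} gives $c(a,2)=\tau$, and $c(a,b)=0$ when $b\geq3$. So a tree has weight zero if one of its edges separates three or more vertices from the root. Let $w_i$ be the weight of the star with $i$ leaves. Let $w_i'$ be the weight of this star with a path of two vertices attached to the root. By \eqref{graft},
\[
w_0=w_1=1,\qquad w_{i+1}+i\,w'_{i-1}=w_i,\qquad w_i'=\tau w_i .
\]
Hence $\sum_iw_ix^i/i!=\exp(x-\tau x^2/2)$. If $\tau>0$, this entire function tends to $0$ at $+\infty$, so some $w_i$ is negative. Thus $\tau=0$, and every $T_n$ is a star.
\end{proof}

\begin{lemma}\label{cater}
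If $\rho((0,1))>0$ and $S_3,S_4,\dots$ commute, then the family is $\fC(p)$ for some $p\in(0,1)$.
\end{lemma}

\begin{proof}
All the $c(a,b)$ are positive. Passing to an equivalent array amounts to rescaling the vectors $v_a$ and the operators $S_b$ by positive constants. In this proof we give up the normalization, and choose the array so that $S_4$ is a multiple of $S_3X$, where $Xv_a=v_{a+1}$.

For $b\geq3$, the operator $S_b$ commutes with $S_3$ and with $S_3X$. As $S_3$ is injective, $S_b$ commutes with $X$. Since $c(0,b)=1$, this means that $S_b=X^b$.

Put $\sigma_a=c(a,1)$. By \eqref{comm}, $\sigma_{a+b}-\sigma_a$ does not depend on $a$, for $b=3$ and for $b=4$. So $\sigma_a=1+\delta a$ for a constant $\delta$. It is positive, because $\sigma_a>0$ and $[S_1,S_3]\neq0$. Next, $[S_1,S_2]$ is a multiple of $X^3$, so $\sigma_{a+2}c(a,2)-\sigma_ac(a+1,2)$ is constant. The solutions of this recursion have the form $c(a,2)=\eta+\eta'\sigma_a\sigma_{a+1}$. Finally, $[S_2,X^3]$ is a multiple of $X^5$, so $c(a+3,2)-c(a,2)$ is constant and $\eta'=0$.

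We have found $c(a,b)=1+\delta a\mathbf 1_{\{b=1\}}$, which is proportional to $\fC(1/(1+\delta))$.
\end{proof}

\begin{lemma}\label{witt}
If $\rho((0,1))>0$ and the algebra is of Witt type, then
\begin{equation}\label{rho}
\rho(\dd s)=C\Big(s^{\gamma-1}\big(\beta+(1-\beta)s\big)\,\dd s+\eta\,\delta_0(\dd s)\Big)
\end{equation}
for some $C,\beta,\gamma>0$ and $\eta\geq0$. Moreover $\eta=0$ unless $\beta=\gamma\in\{1,2\}$.
\end{lemma}

\begin{proof}
Replacing $E_i$ by $\mu^iE_i$ for a suitable $\mu$, we may assume that $S_1=E_1$. Write $Y_2=CE_2$, with $C\neq0$. Then $Y_b=C(b-2)!\,E_b$, so $[Y_2,Y_b]=C\frac{b-2}{b(b-1)}Y_{b+2}$. With $j=b-2$, \eqref{mom} turns this into
\[
\iint s^2(st)^a\big((s-st)^j-(1-s)^j\big)\rho(\dd s)\rho(\dd t)=\frac{Cj}{(j+1)(j+2)}\int u^a(1-u)^{j+2}\rho(\dd u)
\]
for all $a,j\geq0$.

On the triangle $\{0\leq u\leq s\leq1\}$, write $s'=1+u-s$. Let $N$ be the image of $s^2\rho(\dd s)\rho(\dd t)$ under $(s,t)\mapsto(u,s)=(st,s)$. Let $N'$ be the image of $N$ under the reflection $s\mapsto s'$. The left side above is the integral of $u^a(s-u)^j$ against $N-N'$. On the other hand,
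\[
\int_u^1(s-u)^j(s-s')\,\dd s=\frac{j\,(1-u)^{j+2}}{(j+1)(j+2)}.
\]
Since polynomials determine signed measures on the triangle,
\begin{equation}\label{meas}
N-N'=C\,(s-s')\,\dd s\,\rho(\dd u).
\end{equation}
We solve this equation in five steps. The first four use only the open triangle $\Delta=\{0<u<s<1\}$.

\emph{Step 1: $\rho$ has a density on $(0,1)$.} Let $B\subset(0,1)$ be a Lebesgue-null Borel set carrying the singular part of $\rho$ on $(0,1)$. Consider the points of $\Delta$ with $u\in B$, $s\notin B$, $u/s\notin B$ and $C(s-s')>0$. This set is $N$-null, because $\rho$ is absolutely continuous on $(0,1)\setminus B$ and $\{(s,t):st\in B\}$ is Lebesgue-null. So \eqref{meas} gives
\[
\int_B\rho(\dd u)\int_u^1\big(C(s-s')\big)^+\dd s\leq0,
\]
that is, $\rho(B)=0$. Write $\rho(\dd s)=r(s)\,\dd s/s$ on $(0,1)$. Then, almost everywhere on $\Delta$,
\begin{equation}\label{F}
s\,r(s)\,r(u/s)-s'\,r(s')\,r(u/s')=C\,(s-s')\,r(u).
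\end{equation}

\emph{Step 2: $r$ is continuous.} Every point of $(0,1)$ has a compact neighbourhood $I$ for which there are a compact interval $J$ and $\delta>0$ with $I\times J\subset\Delta$ and $C(s-s')\geq\delta$ on $I\times J$. There \eqref{F} gives $\delta r(u)\leq r(s)r(u/s)$ almost everywhere. Take square roots, integrate in $s$ and use the Cauchy--Schwarz inequality. For almost every $u\in I$ we get
\[
\delta|J|^2\,r(u)\leq\int_Jr(s)\,\dd s\int_Jr(u/s)\,\dd s .
\]
So $r$ is essentially bounded on compact subsets of $(0,1)$. The integral over $s\in J$ of the left side of \eqref{F} is then continuous in $u$, as one sees by approximating $r$ locally in $L^2$ by continuous functions. Hence $r$ has a continuous version, for which \eqref{F} holds everywhere on $\Delta$.

\emph{Step 3: a simpler equation.} For $(u,s)\in\Delta$ put
\[
\Psi_u(s)=\frac{r(s)\,r(u/s)-C\,r(u)}{(1-s)(1-u/s)}.
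\]
This is invariant under $s\mapsto u/s$. By \eqref{F} it is also invariant under $s\mapsto s'$, because $s(1-s)(1-u/s)=(1-s)(s-u)$ is. In the coordinate $\xi=\ln\frac{1-s}{s-u}$, these two maps are $\xi\mapsto-\xi-\ln u$ and $\xi\mapsto-\xi$. Therefore $\Psi_u$ is a continuous periodic function of $\xi$, with period $|\ln u|$. In particular it is bounded, locally uniformly in $u$, and
\begin{equation}\label{near}
r(t)\,r(u/t)-C\,r(u)=(1-t)(1-u/t)\Psi_u(t)=O(1-t)\qquad\text{as }t\uparrow1 .
\end{equation}
Taking $u$ with $r(u)>0$ shows that $r(t)\to C$. So $C>0$, and $r>0$ on some interval $(u_0,1)$. We now replace $r$ by $r/C$. Then \eqref{F} and \eqref{near} hold with $1$ in place of $C$.

Uniformly for $u$ in a compact interval of $(u_0,1)$, \eqref{near} gives
\[
\ln r(u/t)-\ln r(u)=-\ln r(t)+O(1-t).
\]
Sum this along the points $u,u/t,u/t^2,\dots$ of the interval, whose number is of order $1/(1-t)$. The left side stays bounded, so $\ln r(t)=O(1-t)$. The same display now shows that $r$ is locally Lipschitz on $(u_0,1)$, hence differentiable almost everywhere. At a point of differentiability $u$, \eqref{near} gives
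\[
\frac{r(t)-1}{1-t}=\frac{(1-u)\Psi_u(t)-u\,r'(u)}{r(u)}+o(1)\qquad\text{as }t\uparrow1 .
\]
The left side does not depend on $u$. Up to $o(1)$, the right side is a continuous function of $\ln(1-t)$ with period $|\ln u|$. Two continuous periodic functions with incommensurable periods, whose difference tends to $0$, are constant. So $\Psi_u$ is constant for almost every $u\in(u_0,1)$, and then for every such $u$ by continuity. Calling this constant $\Psi(u)$, we have
\begin{equation}\label{K}
r(s)\,r(t)=r(st)+(1-s)(1-t)\Psi(st)\qquad\text{for }s,t\in(0,1)\text{ with }st>u_0,
\end{equation}
and $\Psi$ is continuous.

\emph{Step 4: the density.} Integrate \eqref{K} against a smooth bump function of $s$ supported close to $1$, and substitute $u=st$ on the right. This shows that $r$ is smooth on $(u_0,1)$, and then so is $\Psi$.

The derivation $\partial=s\partial_s-t\partial_t$ kills functions of $st$, while $\partial s=s$ and $\partial t=-t$. So \eqref{K} gives
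\[
(\partial^3-\partial)\big(r(s)r(t)\big)=0\qquad\text{on }(\sqrt{u_0},1)^2 .
\]
For fixed $t$, this is a linear equation for $r$, with constant coefficients in the variable $\ln s$. Hence $r(s)=\sum_is^{\gamma_i}P_i(\ln s)$ near $1$, with distinct complex $\gamma_i$ and nonzero polynomials $P_i$. By linear independence, $\partial^3-\partial$ kills each product $s^{\gamma_i}t^{\gamma_j}P_i(\ln s)P_j(\ln t)$. This product is a generalized eigenvector of $\partial$ for the eigenvalue $\gamma_i-\gamma_j$. Since $x^3-x$ has simple roots, it is a true eigenvector, and $\gamma_i-\gamma_j\in\{0,\pm1\}$. Thus the $P_i$ are constant, and there is either one exponent or two exponents differing by $1$. As $r$ is real and $r(1-)=1$, it coincides near $1$ with
\[
\tilde r(s)=s^\gamma\big(\beta+(1-\beta)s\big)
\]
for some real $\beta$ and $\gamma$.

The function $\tilde r$ satisfies \eqref{K} on all of $(0,1)^2$, with $\Psi(u)=-\beta(1-\beta)u^\gamma$. So it satisfies \eqref{F} on $\Delta$. Suppose that the maximal interval $(u_1,1)$ on which $r=\tilde r$ has $u_1>0$. Fix $s\in(u_1,1)$ other than the midpoint. For $u$ close to $u_1$, the points $s,s',u/s,u/s'$ all lie in $(u_1,1)$, and \eqref{F} gives $r(u)=\tilde r(u)$. This contradicts maximality, so $r=\tilde r$ on $(0,1)$.

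Since $r\geq0$, we have $\beta\geq0$. The pairs $(\beta,\gamma)=(0,\gamma)$ and $(1,\gamma+1)$ give the same function, so we may take $\beta>0$. Then $\gamma>0$, because $\rho$ is finite.

\emph{Step 5: the atoms.} On the side $\{0<u=s<1\}$, equation \eqref{meas} reads $\rho(\{1\})(u^2-1)\rho(\dd u)=0$. So $\rho(\{1\})=0$, and \eqref{rho} holds.

Suppose that $\eta>0$. On the side $\{u=0,\ 0<s<1\}$, equation \eqref{meas} says that $q(s)=s\,r(s)-s$ satisfies $q(s)=q(1-s)$. We have $q'(0+)=-1$ and $q'(1)=\gamma+1-\beta$, so $\gamma=\beta$. Then $q''(1)=(\beta+1)(2-\beta)$, while $q''(0+)$ is infinite if $\beta<1$ and zero if $\beta>1$. Hence $\beta\in\{1,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{positive} and Lemma \ref{basic}, the listed arrays generate families with the splitting property. For the converse, by Lemmas \ref{star}--\ref{witt}, it remains to consider the measures \eqref{rho}. Put $G_a=\Gamma(a+\gamma)/\Gamma(\gamma)$. The beta integrals in \eqref{mom} give
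\[
y_b(a)=C\,\frac{(b-2)!\,G_a}{G_{a+b}}\big(a+\gamma+\beta(b-1)\big)+C\eta\,\mathbf 1_{\{a=0\}} .
\]
Hence, for $a\geq1$,
\[
c(a,b)=\frac{G_aG_b}{G_{a+b}}\cdot\frac{a+\gamma+\beta(b-1)}{\gamma+\beta(b-1)+\eta\,(b-1)G_b/(b-1)!}.
\]
This also holds for $b=1$, where both sides equal $1$. So $c$ is equivalent to the second fraction, and there are three cases.
\begin{itemize}
\item If $\eta=0$, the fraction is proportional to $\fA(k,g)$ with $k=1/\beta$ and $g=\gamma/\beta-1$.
\item If $\eta>0$ and $\beta=\gamma=1$, it is proportional to $\frac{a+b}{b(b+g)}$ with $g=1/\eta-1$. Multiplying by $ab/(a+b)$ gives the equivalent array $\fA(\infty,g)$.
\item If $\eta>0$ and $\beta=\gamma=2$, it is proportional to $\fB(g)$ with $g=2/\eta-1$.
\end{itemize}
In each case $g>-1$ and the array is admissible. Proposition \ref{positive} restricts the parameters to those of the theorem.

These formulas attach exactly one measure \eqref{rho} to each array $\fA(k,g)$ or $\fB(g)$, and different arrays get different measures. A family determines its normalized array, hence $\rho$, so these families are distinct. The families $\fC(p)$ differ from them, since for $\fC(p)$ the operators $S_3$ and $S_4$ commute, whereas $c(3,4)\neq c(4,3)$ for $\fA$ and $\fB$. Finally, for $\fC(p)$ we have $Z_n=1$ in \eqref{lam}, so the family determines $p=\lambda(1,2)$.
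\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec4}

After the first cut, the edges of the two pieces are deleted in independent uniform orders. By the splitting property, $\Cut(T_n)$ is therefore a tree of the kind considered in \eqref{HM}, with $q_n(b)=\lambda(n-b,b)/(n-1)$. Counting the edges between the root and $u$ also gives
\begin{equation}\label{depth}
\E[D_n]=\sum_{b=1}^{n-1}\frac bn\,\lambda(n-b,b).
\end{equation}
In view of \eqref{lam}, we need the growth of $Z_n$. The next lemma is proved in Section \ref{last}.

\begin{lemma}\label{asym}
For the families $\fA$ and $\fB$, the series $\sum_nZ_nx^n$ has a radius of convergence $R\in(0,\infty)$. As $n\to\infty$,
\[
Z_nR^n\sim\begin{cases}\alpha\,n^{-k/(k+1)}&\text{for }\fA(k,g)\text{ with }k<\infty,\text{ for some }\alpha>0,\\ 1/n&\text{for }\fA(\infty,g),\\ n/2&\text{for }\fB(g).\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
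(i) By \eqref{lam} and Lemma \ref{asym}, the ratio of $\lambda(n-b,b)$ to $\alpha n^{-\kappa}\varphi_k(b/n)$ is bounded. It tends to $1$ when $b$ and $n-b$ tend to infinity. Moreover $x\varphi_k(x)\leq(x(1-x))^{-\kappa}$ and $\kappa<1$. Convergence of Riemann sums then gives, for continuous $f$ on $[0,1]$,
\[
\frac{n^\kappa}{\alpha}\sum_{b=1}^{n-1}q_n(b)\,\frac bn\,f(b/n)\longrightarrow\int_0^1xf(x)\varphi_k(x)\,\dd x .
\]
Since $\min(x,1-x)/x$ extends continuously to $[0,1]$, this contains \eqref{HM}. Taking $f=1$ gives the claim on $\E[D_n]$.

(ii) For the star, each cut detaches one vertex, and the claim is clear. In the other cases write $\ell(n)=\chi\ln n$. By \eqref{lam} and Lemma \ref{asym}, there is a constant $C_0$ such that
\begin{equation}\label{L}
\lambda(n-b,b)\leq C_0\,\frac n{b^2}\quad\text{for }1\leq b<n,\qquad
\lambda(n-b,b)\sim\chi\,\frac n{b^2}\quad\text{as }b\to\infty,\ \frac bn\to0 .
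\end{equation}
So $\E[D_n]\sim\ell(n)$ by \eqref{depth}. Count the pairs of edges between the root and $u$ according to the edge closer to the root. The splitting property gives
\[
\E\binom{D_n}2=\sum_b\frac bn\,\lambda(n-b,b)\,\E[D_b]\sim\frac{\ell(n)^2}2 .
\]
Hence $D_n/\ell(n)\to1$ in $L^2$. The last common ancestor of $u$ and $v$ has mean height $\sum_b(b/n)^2\lambda(n-b,b)\leq C_0$. This proves the first condition in \eqref{H}.

Let $h(n)$ be the mean height of the leaf $u$ in $\Cut(T_n)$. An edge contributes to this height exactly when it is the first one deleted on the path from $u$ to its far endpoint. Therefore
\[
h(n)=n\,\E\big[\mathbf 1_{\{u\neq v\}}/d_n(u,v)\big],
\]
and the second condition in \eqref{H} says that $h(n)\sim n/(2\ell(n))$. The lower bound follows from the first condition and Fatou's lemma.

For the upper bound, put $\Delta_bf(n)=f(n)-\frac{n-b}nf(n-b)-\frac bnf(b)$. Conditioning on the first cut gives
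\[
\sum_b\lambda(n-b,b)\,\Delta_bh(n)=n-1 .
\]
Take $f(n)=n/\ln(n+2)$. This function increases, so $\Delta_bf(n)\geq0$. Also $\Delta_bf(n)\sim2b/\ln n$ as $b/n\to0$. Let $0<\chi'<\chi$. Keeping only the terms with $\ln n\leq b\leq n/\ln n$, we deduce from \eqref{L} that there is $n_0\geq2$ with
\[
\sum_b\lambda(n-b,b)\,\Delta_bf(n)\geq2\chi'(n-1)\qquad\text{for }n\geq n_0 .
\]
Since $\Delta_b$ kills constants, induction on $n$ yields $h(n)\leq f(n)/(2\chi')+\max_{j<n_0}h(j)$. Letting $\chi'\uparrow\chi$ completes the proof of \eqref{H}, and Berzunza's theorem applies.

(iii) Here $\lambda=c$, so \eqref{depth} gives $\E[D_n]\sim pn/2$. Two distinct uniform leaves in a block of size $j$ are separated by its next cut with probability at least
\[
\frac p{j-1}\sum_{b=1}^{j-1}\frac{2b(j-b)}{j(j-1)}\geq\frac p3 .
\]
The height of the branch point of two uniform leaves is therefore tight. Suppose that $\Cut(T_n)/a_n$ converges. A binary tree has at most $\sqrt n$ leaves of height at most $\frac12\log_2n$, so $a_n\to\infty$. Let $\xi_1,\xi_2,\dots$ be a sample from the limit, whose root we call $0$. Then $d(\xi_1,\xi_j)=d(0,\xi_1)+d(0,\xi_j)$ for all $j\geq2$. By separability, $\inf_{j\geq2}d(\xi_1,\xi_j)=0$. Hence $\xi_1=0$ almost surely.
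\end{proof}

\section{Examples}\label{exa}

\paragraph*{1. Very simple trees.} Taking $G_n=1/(n+g)$ shows that $\fA(1,g)$ is equivalent to the array $c(a,b)=a+g$. Let $r_v$ be the number of children of $v$. Since $\sum_{v\in\bs}(1+g-gr_v)=|\bs|+g$, the corresponding weight is
\[
w(\bt)=\prod_{v\in\bt}\ \prod_{i=0}^{r_v-1}(1+g-gi).
\]
This gives Cayley trees for $g=0$ and uniform $d$-ary trees for $g=1/(d-1)$. For $g\in(-1,0)$ it gives the generalized ordered trees, with uniform plane trees at $g=-1/2$. These are the three classes of \cite{Pan,FKP}.

\paragraph*{2. Recursive trees and their relatives.} For $k=\infty$ and $g=1$, \eqref{Q} gives $m(b_1,\dots,b_r)=1/(1+b_1+\dots+b_r)$. By the hook length formula, $w(\bt)$ is the proportion of labellings of $\bt$ that increase away from the root. So $\fA(\infty,1)$ is the uniform recursive tree. More generally, \eqref{Q} and \eqref{MA} give, for $\fA(\infty,1/j)$ and for $\fA(\infty,0)$ respectively,
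\[
m(b_1,\dots,b_r)=\sum_{\sigma:[r]\to[j]}\ \prod_{l=1}^j\frac1{1+j\sum_{i:\sigma(i)=l}b_i},\qquad
m(b_1,\dots,b_r)=\sum_{\pi}\prod_{B\in\pi}\frac1{\sum_{i\in B}b_i},
\]
where $\pi$ runs over the partitions of $[r]$.

\paragraph*{3. Growing trees.} Let $k\in\N$. Start from one edge attached to a base vertex. At each step, subdivide a uniform edge by a new node, and give this node $k$ new leaves. This is the $(k+1)$-ary growing tree of Haas and Stephenson \cite{HS}. After $n$ steps, the tree formed by the inserted nodes is distributed as $\fA(k,1)$.

To see this, give each node one old slot, which continues the subdivided edge, and $k$ new slots. All growth histories are equally likely. They correspond to the trees labelled by insertion times in which each node precedes all the nodes descending from its new slots. By the hook length formula, a tree with slots has $n!\prod_v(1+n_v)^{-1}$ such labellings, where $n_v$ counts the nodes descending from the new slots of $v$. Summing over the ways of placing the children of a node in its slots gives the factor
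\[
\frac{(k)_r}{1+B}+\sum_{i=1}^r\frac{(k)_{r-1}}{1+B-b_i},\qquad B=b_1+\dots+b_r,
\]
where $(k)_r$ is a falling factorial. By \eqref{Q} with $g=1$, this equals $k^r\,m(b_1,\dots,b_r)$. The powers of $k$ multiply to $k^{n-1}$, which does not affect the law.

\paragraph*{4. Caterpillars.} The series \eqref{MC} is affine in $(z_2,z_3,\dots)$. So in $\fC(p)$ every vertex has at most one child that is not a leaf.

\section{Applications}\label{app}

Let $N_{n,j}$ be the number of cuts needed to isolate $j$ independent uniform vertices of $T_n$, when components containing none of them are discarded.

\begin{corollary}
In case (i) of Theorem \ref{T2}, $\alpha n^{-k/(k+1)}N_{n,j}$ converges in distribution to the length of the subtree of $\mathcal C_k$ spanned by its root and $j$ independent points sampled from its mass measure. In case (ii), $n^{-1}\ell(n)N_{n,j}$ converges in distribution to a beta$(j,1)$ variable.
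\end{corollary}

\begin{proof}
We argue as in \cite{BM,Ber}. The variable $N_{n,j}$ differs by less than $j$ from the length of the subtree of $\Cut(T_n)$ spanned by its root and the $j$ leaves. This length is a continuous function of the mutual distances of these points. In $I_1$ it is the maximum of $j$ independent uniform variables.
\end{proof}

Our second application is algebraic. The Connes--Kreimer Hopf algebra \cite{CK} is the polynomial algebra on rooted trees. The coproduct of $\bt$ is $\bt\otimes1$ plus a sum over the sets of edges that meet each path from the root at most once. Such a set contributes the product of the trees it cuts off, tensored with the component of the root. Subalgebras with one generator in each degree are the subject of \cite{Foi,DFY}. Theorem \ref{T1} classifies those whose generators are nonnegative combinations of trees.

\begin{corollary}
For each $n$, let $x_n\neq0$ be a linear combination of rooted trees of size $n$ with nonnegative coefficients. The $x_n$ generate a Hopf subalgebra if and only if, for one of the families of Theorem \ref{T1}, each $x_n$ is proportional to $\sum_\bt\PP(T_n=\bt)\,\bt$.
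\end{corollary}

\begin{proof}
We may take $x_1=\bullet$. Write $x_n=\frac1{n!}\sum w(\bt)\,\bt$, where the sum is over rooted trees on $[n]$ and $w$ depends only on the shape. Let $w(\bs;\bt_1,\dots,\bt_r)$ be the sum of $w$ over all ways of attaching each $\bt_i$ to a vertex of $\bs$. The sets of $r$ edges contribute to the coproduct of $x_n$ the term
\[
\frac1{r!}\sum\frac{w(\bs;\bt_1,\dots,\bt_r)}{|\bs|!\,|\bt_1|!\cdots|\bt_r|!}\ \bt_1\cdots\bt_r\otimes\bs,
\]
where the sum is over labelled rooted trees of total size $n$. If the subalgebra is closed under the coproduct, then the term $r=1$ is a linear combination of the $x_b\otimes x_a$. This is \eqref{graft}, and Lemma \ref{basic} and Theorem \ref{T1} apply.

Conversely, assume \eqref{graft}. Attach $\bt_r$ anywhere, and subtract the terms in which it is attached to another $\bt_i$, as in Lemma \ref{lie}. By induction on $r$, the sum $w(\bs;\bt_1,\dots,\bt_r)$ equals $w(\bs)\prod_iw(\bt_i)$ times a function of the sizes. So the subalgebra is closed under the coproduct. Being graded and connected, it is a Hopf subalgebra.
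\end{proof}

\section{Proof of Lemma \ref{asym}}\label{last}

In this section $\theta=x\,\dd/\dd x$. Let $f(n)=n+g$ in case $\fA$, and $f(n)=n(n^2+g)$ in case $\fB$. Put
\[
Z(x)=\sum_nZ_nx^n,\qquad W(x)=\sum_n\frac{Z_n}{f(n)}x^n,\qquad V=1-W .
\]
The recursion \eqref{lam} becomes
\begin{align}
\fA(k,g):\qquad &V\,\theta Z=Z(1+Z/k), && Z=\theta W+gW;\label{oA}\\
\fB(g):\qquad &V\,\theta Z=Z(1+2\theta W), && Z=\theta^3W+g\,\theta W.\label{oB}
\end{align}
Since $c(a,b)=O(a+b-1)$, comparison with the Catalan recursion shows that $R>0$. The equations force $W<1$ on $(0,R)$, so $R<\infty$. By Pringsheim's theorem, $R$ is a singular point of $Z$. We write $t=\ln(R/x)$. We shall use repeatedly that a solution of an analytic differential system continues analytically through any point at which it tends to a regular point of the system.

In case $\fA$, the ratio of $Z$ to $\theta W=-\theta V$ is bounded above and below. So \eqref{oA} shows that $\theta Z/(1+Z/k)$ is comparable to $-\theta\ln V$. Hence $Z(R-)=\infty$ if and only if $V(R-)=0$. Both must hold, since otherwise the system \eqref{oA} would be regular at $R$.

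\paragraph*{The case $\fA(k,g)$ with $k<\infty$.} The function $W$ is continuous on $\{|x|\leq R\}$. Its coefficients are positive and $W(R)=1$, so $\mathrm{Re}\,V>0$ on this disc except at $R$. By \eqref{oA},
\[
(1+Z/k)\,V^{1/k}=\exp\left(\frac gk\int_0^x\frac{W(y)}{V(y)}\frac{\dd y}y\right)\qquad\text{for }|x|<R .
\]
So $Z$ has a finite limit at every point $x\neq R$ of the circle $|x|=R$, and it continues analytically through each of them.

Near $R$, use the variable $\zeta=1/Z$ and write $V=\zeta^ke^y$. Then \eqref{oA} gives
\[
\frac{\dd y}{\dd\zeta}=-\frac{k+g(1-\zeta^ke^y)}{\zeta+1/k},\qquad \frac{\dd t}{\dd\zeta}=\frac{\zeta^ke^y}{\zeta+1/k}.
\]
The right side of the first equation is bounded, because $\zeta^ke^y=V\in(0,1)$. So $y$ has a finite limit as $\zeta\downarrow0$. As $k$ is an integer, the equation is regular there, and $y$ is analytic at $\zeta=0$. Thus $t$ is $\zeta^{k+1}$ times an analytic function which is positive at $0$. Inverting, $\zeta$ is an analytic function of $t^{1/(k+1)}$ with a simple zero at the origin. Hence $Z$ continues to a neighbourhood of $R$ slit along $[R,\infty)$, where it is asymptotic to a positive multiple of $(1-x/R)^{-1/(k+1)}$. The transfer theorem of singularity analysis \cite[Corollary VI.1]{FS} gives the claim.

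\paragraph*{The remaining cases: real asymptotics.} For $\fA(\infty,g)$, equation \eqref{oA} gives $\theta(V/Z)=-1+(gW-1)/Z\to-1$ as $x\uparrow R$. As $V/Z\to0$, we get $V/Z\sim t$, that is,
\begin{equation}\label{rA}
\theta Z\sim1/t .
\end{equation}

For $\fB(g)$, put $P=\theta W$ and $\phi=ZV^2$. By \eqref{oB},
\[
\theta\phi=ZV=\theta\Big(V\theta P+\tfrac12P^2+\tfrac g2(1-V^2)\Big).
\]
So $\phi$ equals the last bracket, as both vanish at $0$. In particular $P^2\leq2\phi+1$. Let a dot denote the derivative with respect to the increasing variable $\ln\phi$; this is the operator $V\theta$. Then
\[
\dot P=\phi-\tfrac12P^2-\tfrac g2(1-V^2),\qquad \dot V=-PV,\qquad \dot t=-V .
\]
If $\phi$ were bounded, then $P$ and $\ln V$ would be bounded, and the system for $(\phi,V,P)$ in the variable $x$ would be regular at $R$. Hence $\phi\to\infty$ as $x\uparrow R$.

The ratio $y=P/\sqrt{2\phi}$ is nonnegative and bounded near $R$, and it satisfies $\dot y=\sqrt{\phi/2}\,(1-y^2)+O(1)$. So $y\to1$, and therefore $V\to0$. The derivative of $V/\sqrt{2\phi}$ is $-V(P+\frac12)/\sqrt{2\phi}$, which is asymptotic to $\dot t$. By l'H\^opital's rule, $t\sim V/\sqrt{2\phi}=(2Z)^{-1/2}$, that is,
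\begin{equation}\label{rB}
Z\sim1/(2t^2).
\end{equation}

\paragraph*{The remaining cases: coefficients.} Put $\hat Z_n=Z_nR^n$ and $p_n=\hat Z_n/f(n)$. In both cases $\sum_np_n=W(R)=1$. Karamata's Tauberian theorem turns \eqref{rA} into $\sum_{j\leq n}j\hat Z_j\sim n$, and \eqref{rB} into $\sum_{j\leq n}\hat Z_j\sim n^2/4$. By partial summation, $\sum_{j\leq n}j^2p_j\sim\chi n$, with $\chi=1$ and $\chi=\frac12$ respectively. Further partial summations give, for $0<\delta<1$,
\[
\sum_{j>n}p_j\sim\frac\chi n,\qquad \sum_{j\leq n}jp_j\sim\chi\ln n,\qquad \sum_{\delta n<j\leq n}jp_j\to\chi\ln\frac1\delta .
\]

Let $U_n=R^n[x^n](1/V)\in[0,1]$ be the renewal sequence of $(p_j)$. We use Erickson's strong renewal theorem \cite{Eri}. For an aperiodic law on $\N$ with infinite mean, whose tail is regularly varying with index $-1$, it states that $U_n\sum_{i\leq n}\sum_{j>i}p_j\to1$. Here this gives $U_n\sim1/(\chi\ln n)$. Splitting the next sum at $\delta n$, and then letting $\delta\uparrow1$, we obtain
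\[
R^n[x^n]\frac{\theta W}V=\sum_{j\leq n}jp_jU_{n-j}\longrightarrow1 .
\]

For $\fA(\infty,g)$ we have $\theta Z=\theta W/V+g(1/V-1)$, so $n\hat Z_n\to1$. For $\fB(g)$ we have $\theta Z=Z\cdot(1+2\theta W)/V$, and the $n$th coefficient of the second factor, multiplied by $R^n$, tends to $2$. So $n\hat Z_n\sim2\sum_{j\leq n}\hat Z_j\sim n^2/2$. This completes the proof. \qed

\end{document}
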